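\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\arcosh}{arcosh}
\allowdisplaybreaks

\begin{document}

\title[Optimal estimates of the extremal length of braids]{Reflections, $n$-braids, and optimal estimates of the extremal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the extremal length of an $n$-braid with totally real boundary values equals $\frac1\pi$ times the entropy of the product of the braid with its reverse. This leads to effective upper and lower bounds in terms of syllables for any number of strands. The constant in the upper bound is optimal, and the constant in the lower bound has the optimal order $\frac1n$. For $3$-braids we find the best constants in all of J\"oricke's syllable estimates. For pure $3$-braids with totally real boundary values they are $\frac1\pi$ and $\frac2\pi$, in place of $\frac1{2\pi}$ and $300$.
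\end{abstract}

\maketitle

\section{Statement of the results}

This paper is about a conformal invariant of braids introduced by J\"oricke \cite{J1}, the extremal length $\Lambda_{tr}$ with totally real boundary values. For $3$-braids she proved that, apart from exceptional cases,
\begin{equation}\label{old}
\frac1{2\pi}\,\mathcal L(w)\le \Lambda_{tr}(b)\le 300\,\mathcal L(w),\qquad \mathcal L(w)=\sum_j\log(4d_j-1),
\end{equation}
where the $d_j$ are the degrees of the syllables of a word $w$ associated to $b$. The later form of this result, as stated in \cite{J3}, has the same constants, with $\log 3d_j$ on the left and $\log 4d_j$ on the right. See also the monograph \cite{J2}. We are not aware of better constants, or of a counterpart for more strands.

We compute $\Lambda_{tr}$ for all $n$, extend \eqref{old} to all $n$, and determine the best constants for $n=3$.

Let $C_n(\mathbb C)$ be the space of $n$-tuples of distinct complex numbers. The braid group $\mathcal B_n$ is the fundamental group of $C_n(\mathbb C)/\mathcal S_n$. Since $C_n(\mathbb R)/\mathcal S_n$ is contractible, an arc with endpoints in this subspace determines a braid. A rectangle $R$ with vertical sides of length $\sf a$ and horizontal sides of length $\sf b$ has extremal length $\lambda(R)={\sf a}/{\sf b}$. A continuous mapping $\bar R\to C_n(\mathbb C)/\mathcal S_n$ \emph{represents} $b_{tr}$ if it takes the horizontal sides to $C_n(\mathbb R)/\mathcal S_n$ and the vertical segments to arcs that determine $b$.

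\begin{defn}[\cite{J1}]
$\Lambda_{tr}(b)$ is the infimum of $\lambda(R)$ over all rectangles on which $b_{tr}$ can be represented holomorphically.
\end{defn}

The extremal length $\Lambda(\hat b)$ of the conjugacy class of $b$ is defined in the same way with annuli. Let $h(b)$ be the entropy of $b$, and let $\Delta_n$ be the half twist of all strands. By \cite[Main Theorem]{J2} and \cite[Lemma 1]{J1},
\begin{equation}\label{known}
\Lambda(\hat b)=\tfrac2\pi\,h(b),\qquad \Lambda_{tr}(b\Delta_n)=\Lambda_{tr}(b).
\end{equation}
Denote by $b^*$ the braid obtained by reading a word for $b$ in the $\sigma_j^{\pm1}$ backwards, keeping the exponents.

\begin{thm}\label{thm1}
For every $n\ge2$ and every $b\in\mathcal B_n$
$$\Lambda_{tr}(b)=\frac1\pi\,h(b\,b^*).$$
\end{thm}

Put $P=\{1,\dots,n,\infty\}$ and $\Gamma_0=\mathbb R\cup\{\infty\}$. Braids act as mapping classes of $(\mathbb P^1,P)$. A closed curve in $\mathbb P^1\setminus P$ is \emph{round} if it is isotopic to a circle with real center that surrounds at least $2$ and at most $n-1$ of the points $1,\dots,n$. We call $b$ \emph{decomposable} if it takes some round curve to a round curve. Equivalently, $b$ is a cable: it arises from a braid $b'$ by replacing one strand by a thin copy of a braid $b''$, where $b'$ and $b''$ have at least two strands. The decomposable $3$-braids are the $\sigma_j^k\Delta_3^m$, which are the exceptional cases for \eqref{old}.

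\begin{prop}\label{prop1}
If $b$ is a cable as above, then $\Lambda_{tr}(b)=\max\{\Lambda_{tr}(b'),\Lambda_{tr}(b'')\}$. If $b$ is indecomposable and $n\ge3$, then $\Lambda_{tr}(b)\ge\frac1\pi\log3$.
\end{prop}

Thus it is enough to estimate indecomposable braids, and $\Lambda_{tr}$ vanishes exactly on the iterated cables of $2$-braids.

Let $\Delta_{p,q}$ be the half twist of the strands $p,\dots,q$. The powers $\Delta_{p,q}^k$ will play the role of syllables. Put
$$\mathcal L_\Delta(b)=\min\Big\{\sum_j\log(1+|k_j|):\ b=\Delta_{p_1,q_1}^{k_1}\cdots\Delta_{p_s,q_s}^{k_s}\,\Delta_n^m\Big\}.$$
This is the $\Delta$-length of Dynnikov and Wiest \cite{DW}, taken modulo $\Delta_n$ and with natural logarithms.

\begin{thm}\label{thm2}
Let $n\ge3$. For every indecomposable $b\in\mathcal B_n$
$$\frac1{225\,n}\,\mathcal L_\Delta(b)\le\Lambda_{tr}(b)\le\frac2\pi\,\mathcal L_\Delta(b).$$
The upper bound holds on all of $\mathcal B_n$, and there the constant $\frac2\pi$ is optimal. For no $n$ can $\frac1{225n}$ be replaced by $\frac3n$.
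\end{thm}

We do not determine the best numerical factor in the lower bound. The proof passes through a geometric estimate. Let $N(b)$ be the least number of points of $\Gamma_0\cap\psi(\Gamma_0)$, including those of $P$, over all homeomorphisms $\psi$ representing $b$.

\begin{thm}\label{thm3}
Let $n\ge3$. For every indecomposable $b\in\mathcal B_n$
$$\frac1\pi\log\frac{N(b)}{2n}\le\Lambda_{tr}(b)\le\frac2\pi\log\frac{N(b)}2 .$$
\end{thm}

We turn to three strands and recall the setting of \cite{J1}. The pure $3$-braid group modulo its center is free on $a_1=\sigma_1^2$ and $a_2=\sigma_2^2$. It is identified with $\pi_1(\mathbb C\setminus\{-1,1\},0)$, where $a_1$ surrounds $-1$ and $a_2$ surrounds $1$. For an element $w$ one defines $\Lambda({}_\alpha w_\beta)$ by mappings of rectangles into $\mathbb C\setminus\{-1,1\}$. The symbols $\alpha,\beta\in\{tr,pb\}$ tell whether the lower and the upper side go to $(-1,1)$ or to $i\mathbb R$. A pure braid $b$ with image $w$ has $\Lambda_{tr}(b)=\Lambda({}_{tr}w_{tr})$, and its extremal length with perpendicular bisector boundary values is $\Lambda_{pb}(b)=\Lambda({}_{pb}w_{pb})$ \cite[Lemma 4]{J1}.

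The \emph{syllables} of a reduced word $w$ are its terms $a_j^k$ with $|k|\ge2$, which we call \emph{powers}, and the maximal sequences of consecutive terms whose exponents are all $1$ or all $-1$. The degree $d_j$ of a syllable is its number of letters, and syllables of degree $1$ are \emph{singletons}. Theorems 1, $1'$, 2 and 3 of \cite{J1} give the bounds \eqref{old} for the following quantities $\Lambda$. We always assume $w\ne1$.
\begin{itemize}
\item[(i)] $\Lambda_{tr}(b)$ for pure $b$, if $w$ has more than one term.
\item[(ii)] $\Lambda_{pb}(b)$ for pure $b$, unless the exponents in $w$ are all $1$ or all $-1$.
\item[(iii)] $\Lambda({}_{pb}w_{tr})$ and $\Lambda({}_{tr}w_{pb})$.
\item[(iv)] $\Lambda(\hat b)$ for pure $b$, if $w$ is cyclically syllable reduced, that is, the syllables of $ww$ are those of its two halves.
\item[(v)] $\Lambda_{tr}(b)$ for $b=\sigma_j^kb_1\Delta_3^m$. Here $k\neq0$, and $b_1\ne1$ is a reduced word in $a_1,a_2$ which does not begin with $a_j^{\pm1}$. In this case $w=\sigma_j^{k'}b_1$, where $k'=k$ for even $k$ and $k'=k-\operatorname{sgn}k$ for odd $k$.
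\end{itemize}

\begin{thm}\label{thm4}
In each of these cases
$$\frac{\kappa}\pi\,\mathcal L(w)\le\Lambda\le\frac{K}\pi\,\mathcal L(w)$$
with the following constants, all of which are optimal.
$$\begin{array}{l|l|l}
&\kappa&K\\ \hline
{\rm(i)}&1&2\\
{\rm(ii)}&\kappa_2=\arcosh391/\log3703=0.8107\ldots&2\\
{\rm(iii)}&\kappa_3=\arcosh40/\log161=0.8623\ldots&2\\
{\rm(iv)}&\kappa_4=\arcosh49/\log77=1.0554\ldots&2\\
{\rm(v)}&\kappa_5=\arcosh67/\log273=0.8731\ldots&\arcosh5/\log3=2.0866\ldots
\end{array}$$
\end{thm}

\section{Reflections and the Teichm\"uller space}

A braid extends to an isotopy $\psi_t$ of the plane with $\psi_0={\rm id}$, and we write $b$ also for the mapping class of $\psi_1^{-1}$. This is a homomorphism with kernel $\langle\Delta_n^2\rangle$. The braids that preserve $\Gamma_0$ up to isotopy are the powers of $\Delta_n$. Let $\iota$ be complex conjugation. Since $\iota\sigma_j\iota=\sigma_j^{-1}$, the mapping class of $bb^*$ is
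$$\varphi=\iota'\iota,\qquad\text{where }\ \iota'=b\,\iota\,b^{-1}.$$
Both reflections fix $P$ pointwise and conjugate $\varphi$ to $\varphi^{-1}$.

We use the following facts of Nielsen--Thurston theory \cite{Be,BLM,FM,FLP}. A mapping class which is neither periodic nor pseudo-Anosov has a non-empty canonical reduction system. This system is natural under conjugation and is the same for the inverse class. A pseudo-Anosov class with dilatation $\mu$ has entropy $\log\mu$. It has a unique invariant geodesic for the Teichm\"uller metric $d=\frac12\log K$, its axis, and translates it by $\log\mu$. For a conformal structure on the axis, the unique extremal quasiconformal mapping in the class is a pseudo-Anosov homeomorphism.

\begin{lemm}\label{lem1}
For every braid $\pi\Lambda_{tr}(b)\ge h(bb^*)$.
\end{lemm}

\noindent{\bf Proof.} Lift a holomorphic mapping that represents $b_{tr}$ to $f:\bar R\to C_n(\mathbb C)$. Its coordinates are real on the horizontal sides. By reflection $f$ extends to the vertical strip spanned by $R$, with values in $C_n(\mathbb C)$ and with period $2i{\sf a}$. It descends to an annulus of extremal length $2\lambda(R)$. The resulting loop is an arc for $b$ followed by the conjugate arc traversed backwards, so it represents $bb^*$. Now apply \eqref{known}. \hfill$\Box$

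\medskip

Hyperbolic metrics will have curvature $-1$. The middle vertical segment of $R$ has hyperbolic length $\pi\lambda(R)$ in the strip.

\medskip

\noindent{\bf Proof of Proposition \ref{prop1}.} The braids $b'$ and $b''$ are obtained from $b$ by forgetting strands, which does not increase $\Lambda_{tr}$. Conversely, let $\lambda(R)$ exceed $\Lambda_{tr}(b')$ and $\Lambda_{tr}(b'')$. After narrowing and rescaling rectangles we get holomorphic representatives $f'$ and $f''$ of both braids on $\bar R$, which we lift to ordered tuples. Replace the appropriate coordinate $f'_j$ by the functions $f'_j+\varepsilon f''_k$. For small $\varepsilon>0$ the result represents $b_{tr}$.

Let $b$ be indecomposable, and let $f$ be as in Lemma \ref{lem1}. Choose $i\ne j$ so that $|f_i-f_j|$ is minimal at the center of $R$. For $k\ne i,j$ the function $g_k=(f_k-f_i)/(f_j-f_i)$ maps the strip to $\mathbb C\setminus\{0,1\}$. Its value at the center lies in $Z=\{|z|\ge1,\ |z-1|\ge1\}$. Some $g_k$ takes a value in $(0,1)$ on the closed middle segment. Otherwise no strand would meet the moving segment $[f_i,f_j]$, and $b$ would be decomposable.

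The hyperbolic distance from $Z$ to $(0,1)$ is at least $\frac12\log3$. Indeed, by symmetry it can be measured in the closed upper half-plane, which is an ideal triangle. Realize it as $\{|\operatorname{Re}\tau|\le1,\ |\tau|\ge1\}$ with $(0,1)$ as the side $|\tau|=1$. The circles bounding $Z$ are axes of symmetry of the triangle. So $Z$ becomes $\{|\tau\pm1|\ge2\}$, where $\operatorname{Im}\tau\ge\sqrt3$. The Schwarz--Pick lemma now gives $\frac12\pi\lambda(R)\ge\frac12\log3$. \hfill$\Box$

\medskip

A uniform gap also follows from the next lemma together with Song's lower bound for the entropy of pure braids \cite{So}.

\begin{lemm}\label{lem2}
Let $n\ge3$. The braid $b$ is indecomposable if and only if $\varphi$ is pseudo-Anosov.
\end{lemm}

\noindent{\bf Proof.} An essential simple closed curve is round if and only if its class is $\iota$-invariant. Indeed, the geodesic in an invariant class is symmetric, meets $\Gamma_0$, and is not contained in $\Gamma_0$. So $\iota$ acts on it as a reflection, and it meets $\Gamma_0$ exactly twice. Hence $b$ is decomposable if and only if $\iota$ and $\iota'$ have a common invariant essential curve. In that case $\varphi$ is not pseudo-Anosov.

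If $\varphi$ is periodic, it is realized by a conformal mapping with $n+1\geq 4$ fixed points. Then $\varphi=1$ and $\iota'=\iota$, so $b$ is decomposable. If $\varphi$ is neither periodic nor pseudo-Anosov, then $\iota$ and $\iota'$ preserve its canonical reduction system. Different curves of the system divide $P$ differently. Since the reflections fix $P$ pointwise, they preserve each curve, and again $b$ is decomposable. \hfill$\Box$

\medskip

The Teichm\"uller space $\mathcal T$ consists of the orientation preserving homeomorphisms $\chi$ of $\mathbb C$, modulo isotopy relative to $P$ and composition on the left with complex affine mappings. It is the universal covering of $\mathcal M=\{z\in C_n(\mathbb C):z_1=1,\ z_2=2\}$. Braids act by $[\chi]\mapsto[\chi b^{-1}]$. The reflection $\iota$ acts by the antiholomorphic isometry $[\chi]\mapsto[\iota\chi\iota]$.

Let $F$ be the set of classes of those $\chi$ that preserve the upper half-plane and commute with $\iota$. It is a connected component of the preimage of $\mathcal M\cap\mathbb R^n$, and its stabilizer in $\mathcal B_n$ is $\langle\Delta_n\rangle$. The fixed set of $\iota$ contains $F$ and lies in this preimage. It is connected, because two points of $\mathcal T$ are joined by a unique geodesic. Hence the fixed set of $\iota$ is $F$, and that of $\iota'$ is $bF$.

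\medskip

\noindent{\bf Proof of Theorem \ref{thm1}.} By Lemma \ref{lem1} it remains to prove $\pi\Lambda_{tr}(b)\le h(bb^*)$. We use induction on $n$. For $n=2$ the left side vanishes by \eqref{known}. Forgetting strands of a pure braid does not increase the extremal length of its conjugacy class. So for a cable $h(bb^*)$ is at least $h(b'b'^*)$ and at least $h(b''b''^*)$, and the claim follows from Proposition \ref{prop1}.

Let $b$ be indecomposable, and let $\mu$ be the dilatation of $\varphi$. We adapt to rectangles the use of Teichm\"uller discs in \cite{J2}. The reflections $\iota$ and $\iota'$ preserve the axis of $\varphi$ and reverse its direction. So they fix points $X\in F$ and $X'\in bF$ of the axis, and
\begin{equation}\label{dist}
2\,d(X,X')=\log\mu .
\end{equation}
The axis lies in a Teichm\"uller disc. This is a holomorphic mapping $u$ of the upper half-plane $\mathbb H$ into $\mathcal T$ such that $s\mapsto u(ie^{2s})$ parametrizes the axis by arc length, with $u(i)=X$ and $u(i\mu)=X'$. The identities
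$$\iota\,u(z)=u(1/\bar z),\qquad \iota'u(z)=u(\mu^2/\bar z)$$
hold on the imaginary axis. All four mappings are antiholomorphic, so they hold on $\mathbb H$. Thus $u$ maps $\{|z|=1\}$ into $F$ and $\{|z|=\mu\}$ into $bF$.

The half-annulus between these arcs is conformally a rectangle of extremal length $\frac1\pi\log\mu$. Narrow it slightly and project $u$ to $\mathcal M$. We obtain a holomorphic mapping with real horizontal boundary values. The braid $\tilde b$ which it represents satisfies $\tilde bF=bF$, so $\tilde b=b\Delta_n^m$. By \eqref{known}, $\pi\Lambda_{tr}(b)\le\log\mu=h(bb^*)$. \hfill$\Box$

\section{The upper bounds. Intersection numbers and fixed points}

For a closed curve $\gamma$ in $\mathbb P^1\setminus P$ let $|\gamma|$ be the least number of crossings with $\Gamma_0$ in its free homotopy class. It is comparable to the cyclically reduced word length of $\gamma$. The entropy of a mapping class is the largest exponential growth rate of such lengths under iteration \cite{FLP}. Since $|\iota\gamma|=|\gamma|$ and $\varphi=b\iota b^{-1}\iota$, Theorem \ref{thm1} gives the implication
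\begin{equation}\label{growth}
|b^{\pm1}\gamma|\le A\,|\gamma|\ \text{ for all }\gamma\quad\Longrightarrow\quad\pi\Lambda_{tr}(b)\le2\log A .
\end{equation}

\noindent{\bf Proof of the upper bounds in Theorems \ref{thm2} and \ref{thm3}.} Let $\gamma$ consist of $m=\frac12|\gamma|$ arcs in each half-plane. Take a thin round annulus about $p,\dots,q$. We may assume that each arc crosses it at most once, along a non-real radial segment. The class $\Delta_{p,q}^k$ is represented by the rotation by $k\pi$ of the inner disc, damped in the annulus. It creates $|k|$ crossings on each radial segment and no others. Hence $|\Delta_{p,q}^k\gamma|\le(1+|k|)|\gamma|$. Also $|\Delta_n\gamma|=|\gamma|$. So \eqref{growth} applies with $\log A=\mathcal L_\Delta(b)$.

Next let $\Gamma=\psi(\Gamma_0)$ realize $N=N(b)$. Then $\Gamma\setminus\Gamma_0$ consists of $N$ disjoint arcs in the two half-planes. After a homotopy each arc of $\gamma$ meets each of those in its own half-plane at most once. So $\gamma$ crosses $\Gamma$ at most $mN$ times, that is, $|b^{-1}\gamma|\le\frac N2|\gamma|$. As $N(b^{-1})=N(b)$, \eqref{growth} applies with $A=\frac N2$. \hfill$\Box$

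\medskip

For the lower bound we observe that intersection points of two mirrors are fixed by the product of the reflections. The count in the next lemma uses the Lefschetz formula as in \cite{LT}. For coarse comparisons of fixed points and dilatation on arbitrary surfaces see \cite{AFT}.

\begin{lemm}\label{lem3}
A pseudo-Anosov homeomorphism $\Phi$ of $(\mathbb P^1,P)$ with dilatation $\mu$ has fewer than $(n-2)(\mu+\mu^{-1}+2)$ fixed points in $\mathbb P^1$.
\end{lemm}

\noindent{\bf Proof.} Its quadratic differential has at most $n+1$ simple poles, hence at most $n-3$ zeros. So the double covering on which it becomes the square of a holomorphic $1$-form has genus $g$ with $1\le g\le n-2$. There are two lifts $\Phi_\pm$, with derivatives $\pm\operatorname{diag}(\mu,\mu^{-1})$ in flat coordinates. The deck transformation acts by $-1$ on the first homology, so their traces there are $\pm s$ for some $s$. The mapping $\Phi_+$ is $\mu$-Lipschitz. Its eigenvalues on homology therefore have modulus at most $\mu$, and they come in reciprocal pairs. Hence $s\le g(\mu+\mu^{-1})$.

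A fixed point has index $1$ if the horizontal rays issuing from it are permuted non-trivially, and negative index otherwise. For $\Phi_-$ the first case always holds, so $\Phi_-$ has $2+s$ fixed points. For $\Phi_+$ it can hold only at the at most $2g-2$ zeros of the form. The sum of the indices is $2-s$, so $\Phi_+$ has at most $s-2+2(2g-2)$ fixed points. Each fixed point of $\Phi$ contributes $2$ to the total for the two lifts. Thus $\Phi$ has at most $s+2g-2$ fixed points. \hfill$\Box$

\medskip

\noindent{\bf Proof of the lower bound in Theorem \ref{thm3}.} Write the points in \eqref{dist} as $X=[\chi]$ and $X'=[\chi'b^{-1}]$, where $\chi$ and $\chi'$ commute with $\iota$. Let $T$ be the Teichm\"uller mapping isotopic to $\chi'b^{-1}\chi^{-1}$. By \eqref{dist} it is $\mu$-quasiconformal. So $\Phi=T^{-1}\iota T\iota$ is $\mu^2$-quasiconformal, and it lies in the class $\chi\varphi\chi^{-1}$. As $X$ is on the axis, $\Phi$ is extremal, hence it is a pseudo-Anosov homeomorphism.

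The homeomorphism $\psi=\chi^{-1}T^{-1}\chi'$ represents $b$. Every point of $\chi(\Gamma_0\cap\psi\Gamma_0)=\Gamma_0\cap T^{-1}\Gamma_0$ is fixed by $\Phi$. Now $\mu=e^{\pi\Lambda_{tr}(b)}\ge3$, and Lemma \ref{lem3} gives $N(b)\le\frac{16}9(n-2)\mu\le2n\mu$. \hfill$\Box$

\section{Sliding of bands. The lower bound for $n$-braids}

\begin{prop}\label{prop2}
Let $n\geq 3$ and $\nu=6n+7$. For every $b\in\mathcal B_n$
$$\mathcal L_\Delta(b)\le4\nu\log\Big(1+\frac{2N(b)}\nu\Big)+(7\nu+n)\log2 .$$
\end{prop}

Dynnikov and Wiest \cite{DW} bound the $\Delta$-length by $9n$ times the logarithmic complexity of a curve diagram. In terms of $N(b)$ this gives a bound of order $n\log N(b)$, and we would lose a factor $\log n$ in Theorem \ref{thm2}. We therefore run their method on the curve $b\Gamma_0$ itself. The simplification procedure below is that of Agol, Hass and Thurston \cite{AHT}, and the way of counting its steps comes from \cite{DW}.

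A \emph{necklace} is a Jordan curve through all points of $P$, up to isotopy relative to $P$. Take an annulus in $\mathbb P^1\setminus P$ which meets the necklace in just two radial segments, and twist these by $k$ half-turns. We call this a \emph{move} of cost $\log(1+|k|)$. Let $\delta$ be the least total cost of moves leading from one necklace to another. This distance is invariant under all homeomorphisms of $(\mathbb P^1,P)$. The moves applied to $b\Gamma_0$ give the necklaces $b\Delta_{p,q}^k\Gamma_0$, so
$$\delta(\Gamma_0,b\Gamma_0)=\mathcal L_\Delta(b).$$

\begin{lemm}\label{lem4}
Let a necklace bound the union of two disjoint discs $D_1,D_2$ and a band which joins them and misses $P$. Slide one end of the band along $\partial D_2$ by less than $\tau+1$ full turns, where $\tau\ge0$ is an integer. Then the necklace moves by a distance at most $3\log2+\log(\tau+1)$.
\end{lemm}

\noindent{\bf Proof.} If one of the discs misses $P$, the necklace does not change. Otherwise we may assume that the necklace is $\Gamma_0$, that $D_2$ carries the points $1,\dots,m$, and that sliding past one of them acts as the rotation $\theta=\sigma_1\cdots\sigma_{m-1}$ or its inverse. The whole slide is $\theta^{\pm(km+j)}$ with $0\le k\le\tau$ and $0\le j\le m$. The claim follows from
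$$\theta^{km+j}=\Delta_{1,m}^{2k+1}\,\Delta_{1,m-j}^{-1}\,\Delta_{m-j+1,m},$$
where half twists of fewer than two strands are trivial. \hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{prop2}.} Take a curve in the class $b\Gamma_0$ which realizes $N=N(b)$. Where it touches $\Gamma_0$ at a point of $P$, we make it cross at the expense of one more intersection point. Among all representatives that cross $\Gamma_0$ at every common point, let $\Gamma$ have the least number $t_0$ of such points. Then $t_0\le N+n+1\le2N$. The curve $\Gamma$ stays fixed from now on.

A \emph{frame} consists of a closed disc $W$ with $P\subset\partial W$, and of disjoint closed rectangles, called \emph{bands}, in the complementary closed disc $D$. The boundary of $W$ is divided into an upper and a lower side. We require the following.
\begin{itemize}
\item $\Gamma$ is the union of $t$ disjoint arcs in $W$ (crosscuts) and $t$ disjoint arcs in $D$ (chords). Each crosscut joins the upper side to the lower side, and otherwise touches $\partial W$ only at points of $P$.
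\item Each band meets $\partial W$ in two opposite edges, its bases. Each base lies on one side of $W$ and misses $P$.
\item Each chord lies in a band and joins its bases. Each band $B$ contains $x(B)\ge1$ chords. We call $x(B)$ its weight.
\end{itemize}
The crosscuts are numbered from left to right.

\smallskip

\noindent{\bf 1. The first frame.} Let $W$ be a thin rectangle along an arc of $\Gamma_0$ that contains $\Gamma\cap\Gamma_0$. Next to each crosscut through a point of $P$, push the upper side in until it touches that point. The necklace $\partial W$ is isotopic to $\Gamma_0$.

The chords cut $D$ into regions, which are the vertices of a tree. A leaf of the tree is cut off by a chord joining two neighbouring crosscuts. One of these contains a point of $P$, since otherwise $t_0$ could be lowered by $2$. So there are at most $2n+2$ leaves. Mark the leaves, the regions containing points of $P$, and the two regions where the upper and the lower side meet. At most $3n+5$ vertices are marked. Therefore the tree splits into at most $2(3n+5)-3=\nu$ paths whose inner vertices are unmarked and have valence two. The chords of each path form a band. Thus we have a frame with $r\le\nu$ bands of total weight $t_0$. By concavity of the logarithm the product $\Omega=\prod_B2x(B)$ satisfies
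\begin{equation}\label{omega}
\log\Omega\le\nu\log2+\sum_B\log(1+x(B))\le\nu\log2+\nu\log(1+2N/\nu).
\end{equation}

\noindent{\bf 2. One step.} Let a frame with $t>1$ be given. Let $B$ and $B'$ be the bands at the upper and the lower end of the last crosscut. They are different, since otherwise this crosscut and one chord would close up. By symmetry assume $x(B)\ge x(B')=y$. Note that $y<t$.

Choose a thin strip across $W$ between the crosscuts number $t-y$ and $t-y+1$, disjoint from $\Gamma$. The lower ends of these crosscuts lie on different bases, and the bases miss $P$. So we can put the lower end of the strip outside all bases. If $x(B)=y$ we do the same with the upper end. Otherwise the upper end lies on the base of $B$.

Remove the strip from $W$, and add to $W$ the part of $B$ which issues from the right of the strip. This part contains $y$ chords, and it joins the two remaining pieces of $W$. We get a disc with $t-y$ crosscuts. The rest of $B$ together with the strip is a band of weight $x(B)-y$, which we call $B$ again. If its weight is zero, it no longer counts as a band. The other bands are unchanged, and we have a new frame.

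Write the old disc $D$ as $D_1\cup B\cup D_2$ with $B'\subset D_2$. The step keeps $D_1$ and $D_2$. It slides the end of $B$ along $\partial D_2$ past exactly one base, namely that of $B'$. If $x(B)=y$, it also slides the other end along $\partial D_1$ by less than a full turn.

\smallskip

\noindent{\bf 3. The total cost.} Repeat the step until $t=1$. A band whose weight was lowered but is still positive remains at an end of the last crosscut. In case of equal weights we go on lowering the same band. Group the steps into maximal runs in which the same band is lowered. Let there be $s$ runs, and let the $i$-th run lower the weight of its band from $x_i$ to $y_i$. Then $y_s=0$. Put $y_0=0$ and $z_i=\max\{y_i,\frac12\}$.

During the $i$-th run the disc $D_2$ stays the same, and the end of $B$ moves along $\partial D_2$ in one direction. A full turn lowers the weight by the number $L\ge2$ of endpoints of chords on $\partial D_2$. So the end makes less than $\tau_i+1$ turns, where $\tau_i=\lfloor(x_i-y_i)/L\rfloor$. If $y_i>0$, the run stops because it meets a heavier band, which lies in $D_2$. In this case
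$$L>y_i,\qquad x_{i+1}\ge y_i+1,\qquad x_{i+1}\ge y_i+y_{i+1}.$$
Together with $x_i\ge y_i+1$ this gives, for all $i$,
$$\tau_i+1\le x_i/z_i,\qquad x_i\ge z_{i-1}+z_i\ge2\sqrt{z_{i-1}z_i}\,.$$
Since $z_0=z_s$, the second inequality implies $2^s\le\prod x_i/z_i$. The factors that belong to one band telescope, so $\prod x_i/z_i\le\Omega$. Fewer than $r$ bands disappear. By Lemma \ref{lem4} the necklace $\partial W$ moves in total by at most
\begin{equation}\label{cost}
3s\log2+\sum_i\log(\tau_i+1)+3r\log2\le4\log\Omega+3\nu\log2 .
\end{equation}

\noindent{\bf 4. The last frame.} Now a single crosscut contains all points $p_0,\dots,p_n$ of $P$, in this order. Up to isotopy $\partial W$ runs along one side of the crosscut through some of the $p_j$, and returns along the other side through the rest. If $p_0,\dots,p_j$ are visited from the same side, a half-turn in an annulus around them transfers them all to the other side. After at most $n$ such moves all points are visited from the same side. Then the necklace is isotopic to $\Gamma$. Adding $n\log2$ to \eqref{cost} and using \eqref{omega} we obtain the proposition. \hfill$\Box$

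\medskip

\noindent{\bf End of the proof of Theorem \ref{thm2}.} Let $b$ be indecomposable and $\mu=e^{\pi\Lambda_{tr}(b)}$. We know that $\mu\ge3$ and $N(b)\le2n\mu$. Hence $1+2N(b)/\nu\le\mu$ and $\log2\le0.631\log\mu$. For $n\ge3$ Proposition \ref{prop2} gives
$$\mathcal L_\Delta(b)\le\big(24n+28+0.631\,(43n+49)\big)\log\mu\le71\,n\log\mu\le225\,n\,\Lambda_{tr}(b).$$

To see that the order is optimal, take $b=(\sigma_1\sigma_3\cdots)(\sigma_2\sigma_4\cdots)^{-1}$. Then $bb^*$ is conjugate to $(\sigma_1^2\sigma_3^2\cdots)(\sigma_2^2\sigma_4^2\cdots)^{-1}$. The $\sigma_j^2$ are Dehn twists about a filling chain of $n-1$ curves in which neighbours meet twice. By Thurston's construction \cite[Chapter 14]{FM} this class is pseudo-Anosov with $\mu+\mu^{-1}=2+16\cos^2\frac\pi n$. So $b$ is indecomposable and $\pi\Lambda_{tr}(b)<\arcosh9$. A move changes at most two of the $n+1$ arcs of a necklace, and an arc common to $\Gamma_0$ and $b\Gamma_0$ would make $b$ decomposable. Thus $\mathcal L_\Delta(b)\ge\frac{n+1}2\log2$, and $\Lambda_{tr}(b)<\frac3n\mathcal L_\Delta(b)$.

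Finally, $b=(\sigma_1^{2d}\sigma_2^{-2d})^m\in\mathcal B_n$ has $\mathcal L_\Delta(b)\le2m\log(2d+1)$. Forget all but the first three strands, apply \eqref{example} below, and let $d,m\to\infty$. This shows that $\frac2\pi$ is optimal. \hfill$\Box$

\section{Building blocks for $3$-braids}

For a real matrix $G=(g_{ij})$ with determinant $\pm1$ put
$$c(G)=|g_{11}g_{22}|+|g_{12}g_{21}|,\qquad \ell(G)=\arcosh c(G).$$
For $\det G=1$ the number $\ell(G)$ is the distance in $\mathbb H$ between the imaginary axis and its image under $G$. This is classical; compare \cite{PP}. The function $\ell$ does not change when $G$ is multiplied on either side by a diagonal or antidiagonal matrix with determinant $\pm1$. Since $2c(G)\le\sum g_{ij}^2=\|G\|^2+\|G\|^{-2}$, we have $\ell(G)\le2\log\|G\|$.

If the entries are non-negative, then $e^{\ell(G)/2}=\sqrt{g_{11}g_{22}}+\sqrt{g_{12}g_{21}}$. On such matrices $\ell$ is monotone in the entries, and the Cauchy--Schwarz inequality gives
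\begin{equation}\label{super}
\ell(GG')\ge\ell(G)+\ell(G').
\end{equation}
This takes the place of the theorem of Ahlfors on sums of curve families which is used in \cite{J1}.

Let $\rho$ be the representation with $\rho(\sigma_1)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\rho(\sigma_2)=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. It is well known that $h(b)$ is the logarithm of the spectral radius of $\rho(b)$. Let $H_{tr}$ be the unit matrix and $H_{pb}=\frac1{\sqrt2}\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$. The next lemma makes Corollary 2 of \cite{J1} explicit.

\begin{lemm}\label{lem5}
We have $\pi\Lambda({}_\alpha w_\beta)=\ell(H_\alpha^{-1}\rho(w)H_\beta)$, and $\pi\Lambda_{tr}(b)=\ell(\rho(b))$ for all $b\in\mathcal B_3$.
\end{lemm}

\noindent{\bf Proof.} The modular function gives a covering $\mathbb H\to\mathbb C\setminus\{-1,1\}$ with deck transformations $\rho(w)$. It takes $i$ to $0$, the imaginary axis $I$ onto $(-1,1)$, and the unit half-circle $H_{pb}I$ onto $i\mathbb R$. So we deal with mappings $R\to\mathbb H$ that take the horizontal sides into the geodesics $H_\alpha I$ and $\rho(w)H_\beta I$. Let $l$ be the distance between these. Reflection and the Schwarz--Pick lemma give $\pi\lambda(R)\ge l$. If $l>0$, the region between the geodesics is conformally a rectangle of extremal length $l/\pi$. If they are asymptotic, it contains arbitrarily wide rectangles. If they meet, we use a constant mapping.

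The matrix $\rho(b^*)$ arises from $G=\rho(b)$ by exchanging the diagonal entries. So $\rho(bb^*)$ has trace $2(g_{11}g_{22}+g_{12}g_{21})$, and the second formula follows from Theorem \ref{thm1}. \hfill$\Box$

\medskip

We now remove the signs from $\rho(w)$. Put
$$U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad V(x)=\begin{pmatrix}1&0\\x/2&1\end{pmatrix},\quad J_+=\begin{pmatrix}1&2\\1&1\end{pmatrix},\quad J_-=V(2).$$
Let $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\operatorname{diag}(1,-1)$. For the letters $e=a_1,a_1^{-1},a_2^{-1},a_2$ we have $\rho(e)=Q_eU(1)U(1)Q_e^{-1}$ with $Q_e=1,Z,S,ZS$, respectively. For consecutive letters $e,e'$ of a reduced word, $U(1)Q_e^{-1}Q_{e'}U(1)$ equals, up to sign,
\begin{itemize}
\item $U(2)$ if $e=e'$,
\item $J_+$ if their exponents have opposite signs,
\item $J_-$ in the remaining case.
\end{itemize}
Further, $H_{pb}$ normalizes the group generated by $S$ and $Z$. The matrices $H_{pb}^{-1}U(1)$ and $U(1)H_{pb}$ equal $V(1)$ up to an antidiagonal factor on the left and a diagonal factor on the right, respectively. So for a word with $s$ syllables
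\begin{equation}\label{product}
\pi\Lambda({}_\alpha w_\beta)=\ell\big(E\,X_1(2d_1-2)\,J_1\,X_2(2d_2-2)\cdots J_{s-1}\,X_s(2d_s-2)\,E'\big).
\end{equation}
Here $E$ and $E'$ equal $U(1)$ for $tr$ and $V(1)$ for $pb$. The \emph{type} $X_j$ is $U$ for a power and $V$ for the other syllables; a singleton may be given either type. We have $J_j=J_+$ at a change of sign and $J_j=J_-$ otherwise. The latter occurs only next to a power.

Exchanging the diagonal entries reverses products and preserves $c$, $U$, $V$ and $J_\pm$. Hence left and right play symmetric roles. By multiplication we get $c(U(x)V(y))=xy+1$ and
\begin{equation}\label{pairs}
\begin{aligned}
c\big(U(x-1)J_\pm U(y-1)\big)&=2xy\pm1,\\
c\big(U(x-1)J_\pm V(y-1)\big)&=xy+x\pm y,\\
c\big(V(x-1)J_+V(y-1)\big)&=2xy+1.
\end{aligned}
\end{equation}
For $x,y\geq 1$ all these numbers are at least $(x-1)(y+1)+1$.

Cut the product \eqref{product} in the middle of every syllable, using $X(2d-2)=X(d-1)^2$. We get the \emph{inner blocks} \eqref{pairs} and two \emph{end blocks}. Let $s\geq2$. If $E=X_1(1)$, the end block has $\ell=0$, and we omit the first cut. We then call the end \emph{merged}. Its block has the form \eqref{pairs} with $2d_1$ in place of $d_1$. We do the same on the right, and we choose the type of a singleton at an end so that this end is merged. A merged $pb$ end is \emph{bad} if the next syllable is a power.

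Put $\omega(x)=\log(4x-1)$, and give each half of a syllable of degree $d$ the mass $\frac12\omega(d)$. The masses of the blocks add up to $\mathcal L(w)$.

\begin{lemm}\label{lem6}
The minima over the integers $x\ge1$ of
$$\frac{2\arcosh(x+2)}{\omega(x)+\log7},\quad\frac{\arcosh(2x+2)}{\omega(x)+\frac12\log7},\quad\frac{\arcosh(6x+4)}{\omega(x)+\log7},\quad\frac{\arcosh(6x+7)}{\omega(x)+\log7}$$
are $\kappa_4,\kappa_2,\kappa_3,\kappa_5$, respectively.
\end{lemm}

\noindent{\bf Proof.} Let $v(x)=\arcosh(px+q)-\kappa\,\omega(x)$ with $p>0$ and $q\ge1$. The function
$$(4x-1)v'(x)+4\kappa=p\Big(\frac{4x-1}{px+q-1}\cdot\frac{4x-1}{px+q+1}\Big)^{1/2}$$
is increasing. So the sublevel sets of $v$ are intervals, and the same follows for the four quotients. It therefore suffices to compare three consecutive values. Rounded to five decimals they are
$$\begin{array}{llll}
x=2,3,4:&1.06040,&1.05549,&1.06485,\\
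x=5,6,7:&0.81082,&0.81075,&0.81165,\\
x=5,6,7:&0.86278,&0.86233,&0.86263,\\
x=9,10,11:&0.87325,&0.87313,&0.87322.
\end{array}$$
Finally, $2\arcosh5=\arcosh49$ and $2\arcosh14=\arcosh391$. \hfill$\Box$

\begin{lemm}\label{lem7}
Let $M$ be the mass of a block. An inner block has $\ell\ge\kappa_4M$. A block that contains an end, but no bad end, has $\ell\ge M$; for $s=1$ we assume here that $E,E'\neq X_1(1)$ and $d_1\geq2$. A block that contains a bad end, but not the other end, has $\ell\ge\kappa_2M$.
\end{lemm}

\noindent{\bf Proof.} We use $\arcosh c\ge\log(2c-1)$ and the following remark. For $m\ge1$ and $\kappa\le\frac32$,
\begin{equation}\label{mono}
\arcosh\big(m(x-1)+1\big)-\tfrac\kappa2\,\omega(x)\quad\text{increases for }x\ge2,
\end{equation}
because the first term has derivative at least $1/x$. Let $x$ and $y$ be the degrees of the syllables in the block.

\emph{Inner blocks.} If $x=y=1$, then $c=3$, and $\arcosh3>\kappa_4\log3$. Otherwise we may assume by symmetry that $x\ge2$, and that the first syllable is a power if one of the two is. Then $c\ge(x-1)(y+1)+1$. By \eqref{mono} it suffices to treat $x=2$, which is done in Lemma \ref{lem6}.

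\emph{An end which is not merged.} Here $c=x\ge2$, and $2x-1\geq\sqrt{4x-1}$.

\emph{One merged $tr$ end.} We need $2c-1\ge(4x-1)\sqrt{4y-1}$. For $x=1$ we have $c\ge3y+1$ by \eqref{pairs}, since $J_-$ requires the second syllable to be a power. This suffices. For $x\ge2$ we have $2c-1\ge(4x-2)(y+1)+1$. As $y+1>\sqrt{4y-1}$, it is enough to check $x=2$. There
$$(6y+7)^2-49(4y-1)=36y^2-112y+98>0.$$

\emph{One merged $pb$ end.} If it is not bad, then $c=4xy+1$, and $8xy\geq(4x-1)\sqrt{4y-1}$. If it is bad, then $y\geq2$ and
\begin{equation}\label{bad}
c\ge(2x+1)(y-1)+1.
\end{equation}
Apply \eqref{mono} in the variable $y$, and then Lemma \ref{lem6}.

\emph{Two merged ends, neither bad.} Here $s=2$. If the boundary values agree, then $c\ge8xy-1$. If they differ, the syllable at the $tr$ end is a singleton, say $y=1$, and $c=6x+2$. In both cases $2c-1\ge(4x-1)(4y-1)$. \hfill$\Box$

\section{The optimal constants for $3$-braids}

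\noindent{\bf Proof of the lower bounds in Theorem \ref{thm4}.} Cases (i) and (ii) follow from \eqref{super}, \eqref{product} and Lemma \ref{lem7}. Indeed, the excluded words are those with $s=1$ for which the assumption of the lemma fails. In case (i) there are no bad ends. In case (ii) a block with a bad end cannot contain the other end, since a $pb$ end at a power is not merged.

In case (iv) the computation that gave \eqref{product} shows that $\pm\rho(w)$ is conjugate to the product $G$ of the $s$ inner blocks of the cyclic word. We have $k\,\ell(G)\le\ell(G^k)\le2\log\|G^k\|$ for all $k$. Hence $\pi\Lambda(\hat b)=2h(b)\ge\ell(G)\ge\kappa_4\mathcal L(w)$.

In case (v) we drop the power of $\Delta_3$. Even $k$ is covered by (i). For odd $k$ we have $b=\sigma w$ with $\sigma=\sigma_j^{\operatorname{sgn}k}$. Let $e$ be the letter $\sigma^2$. The word $ew$ is reduced, and $\rho(\sigma)=Q_eU(1)Q_e^{-1}$. So $\pi\Lambda_{tr}(b)$ is given by the right side of \eqref{product} with
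\begin{equation}\label{odd}
E\in\{U(2),\,V(2),\,J_+\},\qquad E'=U(1).
\end{equation}
The value $U(2)$ occurs only for $|k|\ge3$. Then $w$ has more than one term, and (i) applies because $U(2)\ge U(1)$ entrywise. Also $J_+\ge V(2)$.

Thus for (iii) and (v) it remains to estimate \eqref{product} with $E'=U(1)$ and $E=V(\eta)$, where $\eta=1$ and $\eta=2$, respectively. A lower bound for $\eta=1$ is also one for $\eta=2$. If $s=1$, then $c\ge2d_1$ and $\ell\ge\mathcal L(w)$. If $s\ge2$ and the left end is not bad, Lemma \ref{lem7} gives $\ell\ge\mathcal L(w)$. So let it be bad, and put $x=d_1$ and $y=d_2\ge2$.

If $s=2$, then $c\ge c\big(V(2x+\eta)U(2y-1)\big)=(2x+\eta)(2y-1)+1$. The derivative in $y$ of the $\arcosh$ of this expression is at least $\omega'(y)$. So it suffices to treat $y=2$, where the expression equals $6x+3\eta+1$. This is done in Lemma \ref{lem6}.

If $s\ge3$, we show $\ell\ge\frac78\mathcal L(w)$, which is more than we need. By \eqref{mono} and \eqref{bad} the first block has
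$$\ell-\tfrac78M\ge\log(4x+3)-\tfrac78\log(4x-1)-\tfrac7{16}\log7>-0.31,$$
the minimum being taken at $4x-1=28$. Let $M'$ be the total mass of the other blocks, and $\ell'\ge M'$ the sum of their values of $\ell$. If $M'\ge2.5$, then $\ell'-\frac78M'>0.31$. If $M'<2.5$, then $s=3$ and $d_3=1$. The second block then has $c\ge4y-1\ge7$, so $\ell'>2.6>\frac78M'+0.31$. \hfill$\Box$

\medskip

\noindent{\bf Proof of the upper bounds in Theorem \ref{thm4}.} Up to orthogonal factors, the matrix of a syllable of degree $d$ is $U(2d)$ or $U(1)V(2d-2)U(1)=\left(\begin{smallmatrix}d&d+1\\d-1&d\end{smallmatrix}\right)$. Both have norm $d+\sqrt{d^2+1}<4d-1$. Since $H_{pb}$ is orthogonal, in cases (i)--(iv) we get
$$\pi\Lambda\le2\log\|\rho(w)\|\le2\sum_j\log\Big(d_j+\sqrt{d_j^2+1}\Big)<2\mathcal L(w).$$
In case (v) with odd $k$ there is an extra factor $\|U(1)\|<1.62$. The quotient $(4d-1)/(d+\sqrt{d^2+1})$ exceeds $1.24$ for $d=1$ and $1.65$ for $d\ge2$. So the factor is absorbed unless $w$ consists of one or two singletons. All $E$ in \eqref{odd} satisfy $E\le J_+$. For two singletons $c\le c(J_+^2U(1))=29$, and $\arcosh29<4\log3$. For one singleton $c\le c(J_+U(1))=5$. \hfill$\Box$

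\medskip

\noindent{\bf Proof of optimality.} In case (i) the words $a_1^da_2^d$, $d\geq2$, have $c=8d^2-1$, so $\pi\Lambda/\mathcal L\to1$ as $d\to\infty$. The other lower bounds are attained:
$$\begin{array}{l|l|l|l}
&&\cosh\pi\Lambda&e^{\mathcal L(w)}\\ \hline
{\rm(ii)}&w=(a_1a_2)^3a_1^2(a_2a_1)^3&c(V(13)U(2)V(13))=391&23\cdot7\cdot23\\
{\rm(iii)}&{}_{pb}\big((a_1a_2)^3a_1^2\big)_{tr}&c(V(13)U(3))=40&23\cdot7\\
{\rm(iv)}&w=a_1^2a_2a_1a_2&\frac12(\operatorname{tr}\rho(w))^2-1=49&7\cdot11\\
{\rm(v)}&b=\sigma_2(a_1a_2)^5a_1^2&c(V(22)U(3))=67&39\cdot7
\end{array}$$
The upper bound in (v) is attained by $\sigma_1\sigma_2^{-2}$. Finally, let $w=(a_1^da_2^{-d})^m$. Its inner blocks alone give, in each of the cases (i)--(iv),
\begin{equation}\label{example}
\pi\Lambda\ge(2m-1)\arcosh(2d^2+1).
\end{equation}
Since $\mathcal L(w)=2m\log(4d-1)$, the quotient $\pi\Lambda/\mathcal L(w)$ tends to $2$ as $d,m\to\infty$. \hfill$\Box$

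\end{document}
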